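\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Uc}{\mathcal{U}}

\begin{document}

\title[CLT for trigonometric sums with small gaps]{CLT for trigonometric sums with small gaps and arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how slowly a sequence of frequencies $n_k$ can grow if the Salem--Zygmund central limit theorem is to hold for every choice of signs. It is necessary that $n_k/k\to\infty$, and this divergence may be arbitrarily slow. More generally, for regular rates of growth up to $k^{2-\epsilon}$, we construct sequences for which every signed sum of $m$ of the first $N$ cosines is asymptotically Gaussian when $m\,n_N/N^2\to\infty$. No sequence admits a lower threshold. For unrestricted coefficients we find the corresponding Lindeberg condition up to a subpolynomial factor. As an application, in dimension $d\ge3$ we split each toral eigenspace into an arbitrarily slowly growing number of parts, in which all flat eigenfunctions have Gaussian limits at the Planck scale.
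\end{abstract}

\maketitle

\section{Introduction}

Let $n_1<n_2<\dots$ be positive integers, and consider the sums
\begin{equation}\label{eq:fN}
f_N(x)=\sqrt2\sum_{k\le N}a_k\cos(2\pi n_kx+\phi_k),\qquad \sum_{k\le N}a_k^2=1,
\end{equation}
where the real coefficients $a_k$ and the phases $\phi_k$ may depend on $N$. Drawing $x$ uniformly from $[0,1]$ turns $f_N$ into a random variable of unit variance. We say that the \emph{CLT holds} if $f_N$ converges in distribution to the standard Gaussian. For independent summands this would follow from $\max|a_k|\to0$. Our problem is to find how slowly $n_k$ can grow if the CLT is to hold for \emph{all} coefficients in a natural class, the basic case being $a_k=\pm N^{-1/2}$.

\subsection{Gap conditions and Diophantine conditions}

Salem and Zygmund \cite{SZ} proved that $\max|a_k|\to0$ suffices if $n_{k+1}/n_k\ge q>1$. Erd\H{o}s \cite{Er} and Takahashi \cite{Ta} traded the size of the gaps against the size of the coefficients: if $n_{k+1}/n_k\ge1+k^{-\beta}$ with $\beta<1/2$, then $\max|a_k|=o(N^{-\beta})$ suffices. Such sequences grow faster than $e^{\sqrt k}$. We refer to \cite{ABT2} for a survey.

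Below this rate one uses arithmetic information. Aistleitner, Berkes and Tichy \cite{ABT} introduced a Diophantine condition of infinite order, and showed that random sequences with $n_k=O(k^{\omega_k})$ satisfy the CLT after every permutation of their terms. Here $\omega_k\to\infty$ arbitrarily slowly, and they left open what happens at polynomial growth. Their proof is by the method of moments, which cannot go further. Indeed, for $a_k=N^{-1/2}$ and $\phi_k=0$, a neighbourhood of the origin gives
\begin{equation}\label{eq:moments}
\int_0^1f_N(x)^{2j}\,dx\gg_j N^j/n_N .
\end{equation}
We are concerned with the range $n_N=o(N^2)$, where already the fourth moment diverges.

\subsection{Random frequencies with prescribed coefficients}

Much denser sequences are available if the coefficients are fixed before the frequencies are chosen. Berkes \cite{Be} selected the $n_k$ at random from consecutive blocks of integers, and obtained the CLT for equal coefficients with gaps $n_{k+1}-n_k$ growing arbitrarily slowly. With bounded gaps part of the variance is lost in the limit (Bobkov--G\"otze \cite{BG}), although the limit can still be Gaussian (Fukuyama \cite{Fu}). These results leave the possibility that coefficients adapted to the frequencies destroy the CLT. We show that this does not happen, up to a sharp threshold.

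\subsection{Statement of the main results for $d=1$: the threshold for the CLT}

\begin{definition}
\begin{enumerate}
\item A \emph{gap function} is a non-decreasing $\psi:\mathbb N\to[1,\infty)$, tending to infinity, such that $\psi(k)k^{-\alpha}$ is non-increasing for some $0<\alpha<1$.
\item The \emph{length} $m_N$ of \eqref{eq:fN} is its number of non-zero coefficients. The sums $f_N$ are \emph{flat} if $\max a_k^2=O(1/m_N)$.
\end{enumerate}
\end{definition}

\begin{theorem}[CLT for all coefficients]\label{thm:main}
For every gap function $\psi$ there is an increasing sequence of positive integers, with $n_{k+1}-n_k\ll\psi(k)$ and $n_k\asymp k\psi(k)$, that has the following properties.
\begin{enumerate}
\item The CLT holds for all flat sums \eqref{eq:fN} whose length satisfies
\begin{equation}\label{eq:threshold}
m_N\cdot n_N/N^2\to\infty .
\end{equation}
\item The CLT holds for all sums \eqref{eq:fN} satisfying, for large $N$,
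\begin{equation}\label{eq:lindeberg}
\max_{k\le N}a_k^2\le\frac{n_N}{N^2}\exp\big(-(\log\log\psi(N))^3\big).
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{eq:threshold} is necessary for every sequence of frequencies.

\begin{theorem}[Sharpness]\label{thm:sharp}
For every $C\ge1$ there are $c>0$ and $m_0$ with the following property. If $n_1<\dots<n_N$ are positive integers and $m_0\le m\le\min\{N,CN^2/n_N\}$, then some sum \eqref{eq:fN} of length $m$, with $a_k\in\{0,\pm m^{-1/2}\}$ and $\phi_k=0$, satisfies
\[
\Big|\int_0^1e^{if_N(x)}dx-e^{-1/2}\Big|\ge c .
\]
\end{theorem}

The case $m=N$ settles the problem for arbitrary signs.

\begin{corollary}\label{cor:signs}
Let $\omega(k)\ge1$ tend to infinity. There is an increasing sequence with $n_{k+1}-n_k\ll\omega(k)$ such that
\begin{equation}\label{eq:signs}
\sqrt{2/N}\sum_{k\le N}\varepsilon_k\cos(2\pi n_kx)
\end{equation}
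obeys the CLT for every sequence of signs $\varepsilon_k=\pm1$. Conversely, every increasing sequence with the latter property satisfies $n_k/k\to\infty$.
\end{corollary}

For $n_k\asymp k^\gamma$ with $1<\gamma<2$, Theorem \ref{thm:main} allows all coefficients with $\max a_k^2\le N^{\gamma-2-\epsilon}$, and by Theorem \ref{thm:sharp} the exponent $\gamma-2$ is optimal. We do not know whether the exponential factor in \eqref{eq:lindeberg} can be replaced by $o(1)$, as it can for flat sums.

\subsection{Statement of the main results for $d\ge3$: toral eigenfunctions}

Write $e(t)=e^{2\pi it}$, $\Ec_n=\{\lambda\in\Z^d:|\lambda|^2=n\}$ and $M=\#\Ec_n$. The normalised real Laplace eigenfunctions on $\T^d=\R^d/\Z^d$ are
\begin{equation}\label{eq:eigen}
u_n(x)=\sum_{\lambda\in\Ec_n}c_\lambda e(\langle\lambda,x\rangle),\qquad c_{-\lambda}=\overline{c_\lambda},\quad\sum|c_\lambda|^2=1 .
\end{equation}
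We attach to $u_n$ the measure $\mu_n=\sum|c_\lambda|^2\delta_{\lambda/\sqrt n}$ on the unit sphere and the random field
\[
F_{n,x}(y)=u_n(x+y/\sqrt n),\qquad x\text{ uniform in }\T^d .
\]
Let $F_\mu$ be the centred Gaussian field with covariance $\int e(\langle\theta,y-y'\rangle)d\mu(\theta)$. For uniform $\mu$ this is Berry's random wave \cite{Berry}.

For $d=2$ and generic $n$, Bourgain \cite{Bo14} showed that eigenfunctions with $|c_\lambda|$ constant are locally Gaussian whatever their signs, and deduced the asymptotics of their number of nodal domains. Buckley and Wigman \cite{BW} extended this to more general coefficients. Both proofs rest on the scarcity of additive relations in $\Ec_n$, which fails for $d\ge3$ (see \cite{BM} for $d=3$). In $\R^d$, where rationally independent frequencies are available, there are analogous results of Romaniega and Sartori \cite{RS}.

For $d\ge3$ we restrict to $n\not\equiv0,4,7\pmod 8$ if $d=3$, and to odd $n$ if $d=4$. Then $M=n^{d/2-1+o(1)}$, and $\Ec_n/\sqrt n$ equidistributes on the sphere as $n\to\infty$ \cite[Chapter 11]{Iw}.

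\begin{theorem}[Gaussian limits and nodal domains]\label{thm:torus}
Fix $d\ge3$, $B\ge2$ and $0<\epsilon\le1/4$, and let $L=L(n)\le n^{1/10}$ be integers tending to infinity. For large $n$, the set $\Ec_n$ can be partitioned into $L$ symmetric, asymptotically equidistributed classes of size $\sim M/L$, so that the following holds. Suppose that each $u_n$ has all its frequencies in one class, that
\[
M\cdot\max|c_\lambda|^2\le\min\{L^B,n^{1/2-\epsilon}\},
\]
and that $\mu_n\to\mu$ weakly.
\begin{enumerate}
\item The fields $F_{n,x}$ converge in distribution to $F_\mu$ in $C^1_{\mathrm{loc}}(\R^d)$.
\item If $\mu$ is uniform, then the number of nodal domains of $u_n$ satisfies $\Nc(u_n)\sim c_d\,n^{d/2}$, where $c_d>0$ is the Nazarov--Sodin constant of $F_\mu$.
\end{enumerate}
\end{theorem}

In particular, Bourgain's conclusions hold for every choice of signs on each class, and $L$ may grow as slowly as we please. We do not prove them for the undivided set $\Ec_n$.

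\subsection{Outline of the paper}

In section \ref{sec:general} we state a quantitative result for finite sets of frequencies, Theorem \ref{thm:general}, and explain the method. Section \ref{sec:notation} collects the notation, and section \ref{sec:proof} proves Theorem \ref{thm:general}. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in section \ref{sec:line}, and Theorem \ref{thm:torus} in section \ref{sec:torus}. Three auxiliary lemmas are deferred to section \ref{sec:aux}.

\section{On Theorem \ref{thm:main}: a uniform estimate for finite sums}\label{sec:general}

\subsection{Random frequencies and two-term correlations}

\begin{definition}
Random frequencies $\lambda_1,\dots,\lambda_N\in\Z^d$ are \emph{$L$-spread} if they are independent, each $\lambda_k$ is uniform on a finite set $\Bc_k$ with $\#\Bc_k\ge L$, and the $2N$ sets $\pm\Bc_k$ are pairwise disjoint.
\end{definition}

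For complex $c_1,\dots,c_N$ put
\begin{equation}\label{eq:X}
X_k(x)=c_ke(\langle\lambda_k,x\rangle)+\overline{c_k}e(-\langle\lambda_k,x\rangle),\qquad f=\sum_{k\le N}X_k,
\end{equation}
and let $\sigma_k^2=2|c_k|^2$ and $v=\sum\sigma_k^2=\|f\|_2^2$. The only additive relations that we count have two terms:
\begin{equation}\label{eq:g}
g=1+\max_{\xi\in\Z^d}\#\{(j,k,\varepsilon,\varepsilon'):\ j\ne k,\ \varepsilon,\varepsilon'=\pm1,\ \varepsilon\lambda_j+\varepsilon'\lambda_k=\xi\}.
\end{equation}

\subsection{A general version of Theorem \ref{thm:main}}

\begin{theorem}\label{thm:general}
Let $\lambda_1,\dots,\lambda_N$ be $L$-spread, let $B\ge1$ and $L^{-1/4}\le p\le1/2$, and let $s_0\ge NL^{-B}$ be an integer. With probability at least $1-2p^{-1}L^{-ps_0}$, the following holds for all $1\le V\le L$ and all integers $s\ge s_0$ and $\Lambda\ge0$. Every sum \eqref{eq:X} with
\begin{equation}\label{eq:class}
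v\le V,\qquad\max\sigma_k^2\le V/s,\qquad\#\{k:c_k\ne0\}\le2^\Lambda s
\end{equation}
satisfies
\begin{equation}\label{eq:general}
\Big|\int_{\T^d}e^{if}-e^{-v/2}\Big|\ll_{B,V}\sqrt p\,\log(\Lambda+2)+e^{2V/p}\sqrt{\Lambda+1}\,\big(L^{-1/4}+\sqrt{g/s}\,\big).
\end{equation}
\end{theorem}

As in \cite{SZ}, we replace $e^{if}$ by the product $\prod(1+iX_k)$. If the CLT fails, then products of this kind have large Fourier coefficients at many frequencies $\lambda_k$ that do not occur among their factors. The main step shows that, when $g/s$ is small, these Fourier coefficients survive if we keep only a proportion $p$ of the factors and rescale them. A few of the frequencies then predict many of the others. For random frequencies this is so unlikely that we can afford a union bound over all coefficients.

The random sparsification is a multiplicative form of Maurey's empirical method \cite{Pi}. Conditioning on one part of a random set and testing against the rest is an idea from Bourgain's work on $\Lambda(p)$ sets \cite{Bo89}. The use of a small subset to confine many other elements is the principle of the container method \cite{BMS,ST}.

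\section{Notation}\label{sec:notation}

Norms and integrals of functions are taken over $\T^d$, and $\widehat h(\xi)=\int h(x)e(-\langle\xi,x\rangle)dx$. The following symbols are used in sections \ref{sec:proof} and \ref{sec:aux}.

\smallskip
\noindent $X_k$, $\sigma_k^2$, $v$: the summands, their variances and the total variance, see \eqref{eq:X}. Note that $X_k^2\le2\sigma_k^2$.

\noindent $g$: the two-term multiplicity, see \eqref{eq:g}.

\noindent $\kappa=(32B+72)p$.

\noindent $\Ac=\{z\in(LN)^{-1/2}\Z[i]:|z|^2\le L^{B+1}/N\}$: the set of rounded coefficients. The assumption on $p$ forces $L\ge16$, so $\#\Ac\le9L^{B+2}\le L^{B+3}$.

\noindent $Q_S=\prod_{j\in S}(1+iX_j/p)$: the sparse product attached to $S\subseteq\{1,\dots,N\}$.

\noindent $G^{(k)}$, $G^{(j,k)}$: a product $G$ with the factors of the indicated indices omitted.

\section{Proof of Theorem \ref{thm:general}}\label{sec:proof}

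In this section implied constants may depend on $B$ and $V$.

\subsection{Sparse products do not predict the other frequencies}

\begin{definition}
The frequencies satisfy the hypothesis $\Uc(t)$ if, for every $S$ with $\#S\le4pt$ and every $(c_j)_{j\in S}\in\Ac^S$, there are at most $\kappa t$ indices $k\notin S$ with
\begin{equation}\label{eq:large}
\max_\pm|\widehat{Q_S}(\pm\lambda_k)|>L^{-1/4}t^{-1/2}\|Q_S\|_2 .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:U}
With probability at least $1-2p^{-1}L^{-ps_0}$, the hypothesis $\Uc(t)$ holds for all integers $t\ge s_0$.
\end{lemma}

\begin{proof}
Fix $t$, $S$ and $(c_j)_{j\in S}$, and condition on $(\lambda_j)_{j\in S}$. This determines $Q_S$. By Parseval's identity, at most $L^{1/2}t$ Fourier coefficients of $Q_S$ exceed the right side of \eqref{eq:large} in modulus. The events \eqref{eq:large}, for $k\notin S$, are conditionally independent. Since the sets $\pm\Bc_k$ are disjoint, their probabilities add up to at most $L^{-1/2}t$. The probability that at least $\nu=\lfloor\kappa t\rfloor+1$ of them occur is therefore at most
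\[
\frac{(L^{-1/2}t)^\nu}{\nu!}\le\Big(\frac{eL^{-1/2}}{\kappa}\Big)^\nu\le L^{-\kappa t/4}=L^{-(8B+18)pt},
\]
where we used $\kappa\ge eL^{-1/4}$.

Let $y=L^{-2B-4}$, so that $yN\#\Ac\le NL^{-B-1}\le t/L\le pt$. The number of choices for $S$ and $(c_j)_{j\in S}$ is
\[
\sum_{j\le4pt}\binom Nj(\#\Ac)^j\le y^{-4pt}(1+y\#\Ac)^N\le L^{(8B+17)pt}.
\]
Hence $\Uc(t)$ fails with probability at most $L^{-pt}$. We sum over $t\ge s_0$, using $1-L^{-p}\ge p/2$.
\end{proof}

From now on we fix frequencies that satisfy $\Uc(t)$ for all $t\ge s_0$, and a sum $f$ that satisfies \eqref{eq:class}.

\subsection{Expressing the characteristic function}

Round the real and imaginary parts of each $c_k$ towards zero, to a multiple of $(LN)^{-1/2}$. This preserves \eqref{eq:class} and changes $f$ by at most $2L^{-1/2}$ in norm. As $V/s\le L^{B+1}/N$, we may therefore assume that all $c_k\in\Ac$. The next lemma is proved in section \ref{sec:aux}.

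\begin{lemma}\label{lem:product}
\begin{enumerate}
\item For $J\subseteq\{1,\dots,N\}$ and $0\le u\le1$, the product $P=\prod_{k\in J}(1+iuX_k)$ satisfies $|P|\le e^V$ and $\|P-1\|_2^2\ll\sum_{k\in J}\sigma_k^2$.
\item We have $\int e^{if}=e^{-v/2}\int\prod_{k\le N}(1+iX_k)+O(s^{-1/2})$.
\end{enumerate}
\end{lemma}

Neither $\Uc(t)$ nor $g$ depends on the labelling of the frequencies, so we may assume that $\sigma_1\ge\sigma_2\ge\dots$. For $0\le r\le\Lambda$ let $t_r=2^rs$, and split the indices $k\le N$ into the levels
\[
I_0=\{k\le t_0\},\qquad I_r=\{t_{r-1}<k\le t_r\}\quad(1\le r\le\Lambda).
\]
These contain every $k$ with $c_k\ne0$. Let $\tau_r=\max_{k\in I_r}\sigma_k$, with $\tau_r=0$ if $I_r$ is empty. If $r\ge1$ and $I_r$ is non-empty, then $\#I_{r-1}\ge t_r/4$, so $t_r\tau_r^2\le4\sum_{k\in I_{r-1}}\sigma_k^2$. Together with $t_0\tau_0^2\le V$ this gives
\begin{equation}\label{eq:levels}
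\sum_{r=0}^\Lambda t_r\tau_r^2\le5V .
\end{equation}

For $0\le u\le1$ define
\[
P_r=\prod_{k\in I_0\cup\dots\cup I_{r-1}}(1+iX_k),\qquad G_{r,u}=P_r\prod_{k\in I_r}(1+iuX_k).
\]
Then $P_0=1$, $G_{r,0}=P_r$ and $G_{r,1}=P_{r+1}$. Differentiating in $u$, we find
\[
P_{\Lambda+1}-1=\int_0^1\sum_{r=0}^\Lambda\sum_{k\in I_r}iX_kG_{r,u}^{(k)}\,du .
\]
Let $b_r=b_r(u)$ be the vector with the entries
\[
b_{k,\pm}=\widehat{G_{r,u}^{(k)}}(\pm\lambda_k),\qquad k\in I_r .
\]
Since $\int X_kG^{(k)}_{r,u}=c_kb_{k,-}+\overline{c_k}b_{k,+}$, Lemma \ref{lem:product} gives
\begin{equation}\label{eq:reduction}
\Big|\int e^{if}-e^{-v/2}\Big|\ll s^{-1/2}+\sup_{0\le u\le1}\sum_{r=0}^\Lambda\tau_r\|b_r\|_1 .
\end{equation}
We fix $u$ for the rest of the section. The following substitute for Bessel's inequality is also proved in section \ref{sec:aux}.

\begin{lemma}\label{lem:bessel}
We have $\sum_{r=0}^\Lambda\|b_r\|_2^2\ll\log^2(\Lambda+2)$.
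\end{lemma}

\subsection{Proof of Theorem \ref{thm:general}}

The next proposition says that $b_r$ can be read off from a single sparse product.

\begin{proposition}\label{prop:sparse}
For each $0\le r\le\Lambda$ there is a set $S$ with $\#S\le4pt_r$ such that $\|Q_S\|_2^2\le4e^{2V/p}$ and
\[
\sum_{k\in I_r\setminus S}\sum_\pm\big|\widehat{Q_S}(\pm\lambda_k)-b_{k,\pm}\big|^2\le\frac{16Vg}{ps}\,e^{2V/p}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:general} assuming Proposition \ref{prop:sparse}]
Fix $r$, write $t=t_r$, and take $S$ from Proposition \ref{prop:sparse}. Call $k\in I_r$ exceptional if it lies in $S$ or satisfies \eqref{eq:large}. By $\Uc(t)$ there are at most $(\kappa+4p)t\ll pt$ exceptional indices. By the Cauchy--Schwarz inequality they contribute $O(\sqrt{pt}\,\|b_r\|_2)$ to $\|b_r\|_1$.

There are at most $t$ other indices. Comparing $b_{k,\pm}$ with $\widehat{Q_S}(\pm\lambda_k)$, we see that they contribute at most
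\[
2t\cdot L^{-1/4}t^{-1/2}\cdot2e^{V/p}+\sqrt{2t}\cdot4e^{V/p}\sqrt{Vg/(ps)} .
\]
As $p^{-1/2}\le e^{V/p}$, it follows that
\[
t_r^{-1/2}\|b_r\|_1\ll\sqrt p\,\|b_r\|_2+e^{2V/p}\big(L^{-1/4}+\sqrt{g/s}\,\big).
\]
Multiply by $t_r^{1/2}\tau_r$ and sum over $r$. By the Cauchy--Schwarz inequality, \eqref{eq:levels} and Lemma \ref{lem:bessel}, the sum $\sum_r\tau_r\|b_r\|_1$ is bounded by a multiple of the right side of \eqref{eq:general}, uniformly in $u$. Since $g\ge1$, the theorem follows from \eqref{eq:reduction} and Lemma \ref{lem:U}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sparse}}

Let $J=I_0\cup\dots\cup I_r$. Put $p_j=up$ for $j\in I_r$, and $p_j=p$ for the other $j\in J$. Let $\delta_j\in\{0,1\}$ be independent random variables with $\E\delta_j=p_j$, and set
\[
S=\{j\in J:\delta_j=1\},\qquad Q=Q_S=\prod_{j\in J}(1+i\delta_jX_j/p).
\]
Then $\E\#S\le pt_r$, and at every point of $\T^d$
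\begin{equation}\label{eq:EQ}
\E|Q|^2=\prod_{j\in J}(1+p_jX_j^2/p^2)\le e^{2V/p}.
\end{equation}

For $k\in I_r$ we have $\E Q^{(k)}=G_{r,u}^{(k)}$, so $Z_{k,\pm}=\widehat{Q^{(k)}}(\pm\lambda_k)$ has mean $b_{k,\pm}$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance of a function of independent variables by the sum of its expected variances in each variable separately. The function $Z_{k,\pm}$ is affine in each $\delta_j$, and $\delta_j$ has variance at most $p$. Hence
\[
\E|Z_{k,\pm}-b_{k,\pm}|^2\le\frac1p\sum_{j\in J,\,j\ne k}\E\big|\widehat{X_jQ^{(j,k)}}(\pm\lambda_k)\big|^2 .
\]
The event $\delta_j=\delta_k=0$ has probability at least $1/4$ and is independent of $Q^{(j,k)}$. On this event $Q^{(j,k)}=Q$. Therefore, for $\xi=\pm\lambda_k$,
\[
\E\big|\widehat{X_jQ^{(j,k)}}(\xi)\big|^2\le4\,\E\big|\widehat{X_jQ}(\xi)\big|^2\le4\sigma_j^2\,\E\big(|\widehat Q(\xi-\lambda_j)|^2+|\widehat Q(\xi+\lambda_j)|^2\big).
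\]
Now use $\sigma_j^2\le V/s$ and sum over $j\ne k$ and the signs. By \eqref{eq:g}, each Fourier coefficient of $Q$ occurs at most $g$ times. Parseval's identity and \eqref{eq:EQ} give
\begin{equation}\label{eq:ES}
\E\sum_{k\in I_r}\sum_\pm|Z_{k,\pm}-b_{k,\pm}|^2\le\frac{4Vg}{ps}\,e^{2V/p}.
\end{equation}
By Markov's inequality, each of $\#S$, $\|Q\|_2^2$ and the sum in \eqref{eq:ES} exceeds four times the stated bound for its mean with probability at most $1/4$. So for some outcome none of the three does. Finally, $Z_{k,\pm}=\widehat{Q_S}(\pm\lambda_k)$ whenever $k\notin S$. \qed

\section{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:sharp}}\label{sec:line}

\subsection{Proof of Theorem \ref{thm:main}}

Following Berkes \cite{Be}, we divide the positive integers into consecutive blocks $\Bc_k$ of length $\lceil\psi(k)\rceil$, and choose $n_k\in\Bc_k$ independently and uniformly. For $k\le N$ we have
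\begin{equation}\label{eq:psi}
\psi(N)(k/N)^\alpha\le\psi(k)\le\psi(N)\le\psi(1)N^\alpha .
\end{equation}
It follows that $n_{k+1}-n_k\ll\psi(k)$ and $n_N\asymp N\psi(N)$. We show that the two assertions hold almost surely. We need one more lemma from section \ref{sec:aux}.

\begin{lemma}\label{lem:g}
Almost surely, the multiplicity \eqref{eq:g} of $n_1,\dots,n_N$ is $O(N/\psi(N))$.
\end{lemma}

Write $\psi=\psi(N)$ and $\eta=\max|a_k|$. In both parts of the theorem $\eta^2=o(\psi/N)$. The terms of $f_N$ with $k\le N/\psi$ thus have total variance $o(1)$, and we discard them. By \eqref{eq:psi} the remaining frequencies are $L$-spread, and we may use Theorem \ref{thm:general} with
\[
L=\psi^{1-\alpha},\qquad B=1/(1-\alpha),\qquad s_0=\lceil N/\psi\rceil\gg N^{1-\alpha}.
\]
We take either $p=1/j$ with a fixed integer $j\ge2$, or $p=(\log\log\psi)^{-5/2}$. Each of these countably many choices is admissible for large $N$, and its failure probabilities $2p^{-1}L^{-ps_0}$ are summable in $N$. By the Borel--Cantelli lemma, almost surely, for each choice the conclusion of Theorem \ref{thm:general} holds for all large $N$. Fix such a sequence $n_k$ that also satisfies Lemma \ref{lem:g}.

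Let $\theta\in\R$. We apply \eqref{eq:general} to $\theta$ times the truncated sum, with $V=1+\theta^2$ and $s=\lfloor\eta^{-2}\rfloor$. For large $N$ we have $s\ge s_0$, and
\[
g/s\ll\eta^2N/\psi\to0 .
\]

In part (1), flatness gives $m_N\ll s$, so we can take $\Lambda$ bounded. With $p=1/j$ we obtain
\[
\limsup_{N\to\infty}\Big|\int e^{i\theta f_N}-e^{-\theta^2/2}\Big|\ll j^{-1/2},
\]
and we let $j\to\infty$.

In part (2) we have $N\le\psi s$, so we can take $\Lambda=\lceil\log_2\psi\rceil$. Put $z=\log\log\psi$ and $p=z^{-5/2}$. By \eqref{eq:lindeberg} we have $g/s\ll e^{-z^3}$, so the right side of \eqref{eq:general} is
\[
\ll z^{-1/4}+\exp\big(2Vz^{5/2}+z/2\big)\Big(\exp\big(-\tfrac{1-\alpha}4e^z\big)+\exp\big(-\tfrac12z^3\big)\Big)\to0 .
\]
In both cases L\'evy's continuity theorem completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

We use the mechanism of the Erd\H{o}s--Fortet example (see \cite{ABT2}), in which a repeated difference makes the variance depend on $x$. Some $h\in[1,n_N]$ has at least $N(N-1)/(2n_N)$ representations as $n_k-n_j$. The corresponding pairs are the edges of disjoint paths, so we can select at least half of them to be pairwise disjoint. Choose
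\[
\nu=\min\{\lfloor m/2\rfloor,\lceil N(N-1)/(4n_N)\rceil\}
\]
disjoint pairs $\{w,w+h\}$, and $m-2\nu$ further frequencies $w'$. Note that $\rho=2\nu/m\ge1/(4C)$.

Let $Y_1,\dots,Y_{m-\nu}$ be the functions
\[
\cos(2\pi wx)+\cos(2\pi(w+h)x)=2\cos(\pi hx)\cos(\pi(2w+h)x)
\]
together with the functions $\cos(2\pi w'x)$. Put $f_N=\sqrt{2/m}\sum\varepsilon_jY_j$, with independent uniform signs $\varepsilon_j$. Then
\[
\E e^{if_N}=\prod_j\cos\big(\sqrt{2/m}\,Y_j\big)=\exp\Big(-\frac1m\sum_jY_j^2\Big)+O(1/m).
\]
By orthogonality, $m^{-1}\sum Y_j^2$ differs from
\[
\rho\cos^2(\pi hx)+\tfrac{1-\rho}2=\tfrac12+\tfrac\rho2\cos(2\pi hx)
\]
by $O(m^{-1/2})$ in norm. Hence
\[
\E\int_0^1e^{if_N}=e^{-1/2}\int_0^1e^{-\frac\rho2\cos2\pi x}dx+O(m^{-1/2})\ge e^{-1/2}\Big(1+\frac{\rho^2}{16}\Big)-O(m^{-1/2}).
\]
For some choice of signs, the real part of $\int e^{if_N}$ is at least this average. \qed

\subsection{Proof of Corollary \ref{cor:signs}}

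The function $\psi(k)=\inf_j\omega(j)\max\{1,\sqrt{k/j}\}$ is a gap function with $\alpha=1/2$, and $\psi\le\omega$. The first assertion follows from Theorem \ref{thm:main}(1) with $m_N=N$.

Conversely, suppose that $n_{N_j}\le CN_j$ along a subsequence, where we may assume that $N_j/N_{j-1}\to\infty$. For $N_{j-1}<k\le N_j$, take the signs $\varepsilon_k$ given by Theorem \ref{thm:sharp} with $m=N=N_j$. The first $N_{j-1}$ signs affect \eqref{eq:signs} at $N=N_j$ by $o(1)$ in norm, so the CLT fails. \qed

\section{Proof of Theorem \ref{thm:torus}}\label{sec:torus}

\subsection{Choosing the partition}

Pick one point from each pair $\pm\lambda\in\Ec_n$, and form $N=\lfloor M/(2L)\rfloor$ disjoint blocks of $L$ such points. Distribute each block among the $L$ classes by an independent uniform bijection. Fewer than $L$ points remain, and we give at most one of them to each class. Finally, put $-\lambda$ in the class of $\lambda$. Up to one extra pair, each class is then $\{\pm\lambda_1,\dots,\pm\lambda_N\}$ with $\lambda_k$ that are $L$-spread.

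Let $h$ be a continuous function on the sphere with $|h|\le1$. The average of $h(\lambda/\sqrt n)$ over a class has variance $O(1/N)$, and its mean is within $O(1/N)$ of the average over $\Ec_n$. By Chebyshev's inequality, the probability that some class deviates from its mean by more than $n^{-1/20}$ is $O(Ln^{1/10}/N)\le n^{-1/5+o(1)}$. Apply this to the first $\lfloor\log n\rfloor$ members of a dense sequence of such $h$. Outside an event of probability $o(1)$, this makes the classes asymptotically equidistributed.

Set
\[
K=\min\{L^B,n^{1/2-\epsilon}\},\qquad s=s_0=\lfloor M/K\rfloor,\qquad p=(\log L)^{-1/2}.
\]
Then $s\ge n^{(d-3)/2+\epsilon-o(1)}$ and $s\ge NL^{-B}$ for large $n$. Since $L\cdot2p^{-1}L^{-ps}\to0$, we can fix an equidistributed partition for which the conclusion of Theorem \ref{thm:general} holds in every class.

\subsection{Proof of Theorem \ref{thm:torus}, part 1}

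If $\lambda+\lambda'=\xi\ne0$ with $\lambda,\lambda'\in\Ec_n$, then $\lambda$ lies on the hyperplane $2\langle\lambda,\xi\rangle=|\xi|^2$. In $\Z^3$, any plane contains at most $n^{o(1)}$ points of a sphere $|\lambda|^2=n'\le n$; see \cite[\S2]{BR}. Choose three coordinates on which $\xi$ does not vanish identically, and fix the other $d-3$ coordinates of $\lambda$. This gives $g\le n^{(d-3)/2+o(1)}$, and so $g/s\ll n^{-\epsilon/2}\le L^{-\epsilon}$.

Fix finitely many $y_j\in\R^d$ and $\theta_j\in\R$. As a function of $x$, the sum $\sum_j\theta_jF_{n,x}(y_j)$ has the Fourier coefficients $c_\lambda H(\lambda/\sqrt n)$, where $H(\zeta)=\sum_j\theta_je(\langle\zeta,y_j\rangle)$. Its variance tends to $\int|H|^2d\mu$, which is the variance of $\sum_j\theta_jF_\mu(y_j)$. The extra pair of frequencies contributes $o(1)$. After removing it, \eqref{eq:class} holds with $V=1+2\|H\|_\infty^2$ and $\Lambda=\lceil B\log_2L\rceil$. The right side of \eqref{eq:general} is then
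\[
\ll\frac{\log\log L}{(\log L)^{1/4}}+e^{2V\sqrt{\log L}}\sqrt{\log L}\;L^{-\epsilon/2}\to0 .
\]
Thus the finite-dimensional distributions of $F_{n,x}$ converge to those of $F_\mu$. Moreover, $\int|\partial_y^\beta F_{n,x}(y)|^2dx\le(2\pi)^{2|\beta|}$ for all $y$ and all multi-indices $\beta$. The compact Sobolev embedding gives tightness in $C^1$ on every cube. \qed

\subsection{Proof of Theorem \ref{thm:torus}, part 2}

We pass from the local limit to the nodal count in the manner of \cite{NS,Bo14}. Let $D(h,R)$ be the number of nodal domains of $h$ whose closure lies in $(-R,R)^d$. If $0$ is a regular value of $h$ on the closed cube, then $D(h,R)$ is also the number of components of $h^{-1}(0)$ contained in the open cube, since each such component is the outer boundary of exactly one such domain. Let $F=F_\mu$ with $\mu$ uniform. Almost surely $0$ is a regular value of $F$, and by Nazarov--Sodin \cite[Theorem 1]{NS},
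\begin{equation}\label{eq:NS}
\E D(F,R)\sim c_d(2R)^d\quad(R\to\infty),\qquad c_d>0 .
\end{equation}

Regular zero sets are stable under $C^1$ perturbations. So if $h$ is sufficiently close to $F$ in $C^1([-R-2,R+2]^d)$, then $D(F,R)\le D(h,R)\le D(F,R+1)$. Also $D(F_{n,x},R)\ll R^d$, by the Faber--Krahn inequality. Write $\overline D_n(R)=\int D(F_{n,x},R)dx$. Part (1), Skorokhod's representation theorem and Fatou's lemma yield
\begin{equation}\label{eq:local}
\E D(F,R)\le\liminf_n\overline D_n(R)\le\limsup_n\overline D_n(R)\le\E D(F,R+1).
\end{equation}

Let $\sqrt n>2R$. A nodal domain of $u_n$ is counted by $D(F_{n,x},R)$ at most once, and only for $x$ in a set of measure at most $(2R)^dn^{-d/2}$. Hence
\begin{equation}\label{eq:lower}
\Nc(u_n)\ge n^{d/2}(2R)^{-d}\,\overline D_n(R).
\end{equation}

For the upper bound, put $q=\lfloor\sqrt n/(2R)\rfloor+1$, and cut $\T^d$ into $q^d$ equal cubes by a randomly translated grid of $dq$ hyperplanes. On average, at most $q^d\overline D_n(R)$ nodal domains miss the grid. On each hyperplane the substitution $z_j=\tan\pi x_j$, defined on a dense open set, turns $u_n$ into a positive function times a polynomial of degree $O(\sqrt n)$ in $d-1$ variables. By Warren's bound \cite{Wa}, the set where such a polynomial is non-zero has $O(n^{(d-1)/2})$ components. Therefore
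\begin{equation}\label{eq:upper}
\Nc(u_n)\le q^d\,\overline D_n(R)+O(qn^{(d-1)/2}).
\end{equation}
Divide \eqref{eq:lower} and \eqref{eq:upper} by $n^{d/2}$, let $n\to\infty$ using \eqref{eq:local}, and then let $R\to\infty$ using \eqref{eq:NS}. \qed

\section{Proofs of auxiliary lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:product}]
For real $y$ we have $|1+iy|\le e^{y^2/2}$, which gives $|P|\le e^V$. We also have
\[
|\log(1+iy)-iy|\le y^2/2,\qquad|\log(1+iy)-iy-y^2/2|\le|y|^3/3 .
\]
Put $w=\sum_{k\in J}\sigma_k^2\le V$. By the first of these inequalities, $P=\exp(iu\sum_{k\in J}X_k+O(w))$. Hence $|P-1|\ll|\sum_{k\in J}X_k|+w$, which proves (1).

By the second inequality and \eqref{eq:class},
\[
e^{if}=\prod_k(1+iX_k)\cdot\exp\Big(-\frac12\sum_kX_k^2+O(s^{-1/2})\Big).
\]
The frequencies $\pm2\lambda_k$ are distinct, so $\|\sum X_k^2-v\|_2^2=2\sum|c_k|^4\ll1/s$. As the product is bounded, (2) follows.
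\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bessel}]
Let $\Pi_r$ be the orthogonal projection onto the frequencies $\pm\lambda_k$, $k\in I_r$, and let $w_r=\sum_{k\in I_r}\sigma_k^2$. From $G^{(k)}_{r,u}=G_{r,u}-iuX_kG_{r,u}^{(k)}$ we get
\[
|b_{k,\pm}-\widehat{G_{r,u}}(\pm\lambda_k)|\le e^V\sigma_k .
\]
By Lemma \ref{lem:product}, $\|G_{r,u}-P_r\|_2^2\ll w_r$. Thus $\|b_r\|_2^2\ll\|\Pi_rP_r\|_2^2+w_r$, and it remains to bound $\sum_r\|\Pi_rP_r\|_2^2$.

We use the dyadic decomposition of Rademacher and Menshov. Let $r_j=2^j\lfloor r/2^j\rfloor$, and let $j_0\ge1$ be the least integer with $2^{j_0}>\Lambda$. Then
\[
P_r=1+\sum_{0\le j<j_0}(P_{r_j}-P_{r_{j+1}}),\qquad\Pi_r1=0 .
\]
For fixed $j$, the difference $P_{r_j}-P_{r_{j+1}}$ depends only on $a=\lfloor r/2^j\rfloor$. It vanishes for even $a$, and equals $P_{a2^j}-P_{(a-1)2^j}$ for odd $a$. The $\Pi_r$ are mutually orthogonal, so Lemma \ref{lem:product} gives
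\[
\sum_r\|\Pi_r(P_{r_j}-P_{r_{j+1}})\|_2^2\le\sum_{1\le a\le\Lambda/2^j}\|P_{a2^j}-P_{(a-1)2^j}\|_2^2\ll\sum_rw_r\le V .
\]
The triangle inequality over the $j_0\ll\log(\Lambda+2)$ values of $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:g}]
In \eqref{eq:g} the value $\xi=0$ has no representations, and by symmetry we may take $\xi>0$. Let $W_k$ be the indicator of the event $|\xi-n_k|\in\{n_1,\dots,n_{k-1}\}$. In a representation of $\xi$ the larger frequency has a plus sign, so there are $2\sum_{k\le N}W_k$ representations.

Let $q_k$ be the conditional expectation of $W_k$ given $n_1,\dots,n_{k-1}$. Then
\[
q_k\le\frac{\#\{(j,\pm):j<k,\ \xi\pm n_j\in\Bc_k\}}{\#\Bc_k}.
\]
Each number $\xi\pm n_j$ lies in at most one block, and $\#\Bc_k\ge\psi(j)$ for $k>j$. So \eqref{eq:psi} gives
\[
\sum_{k\le N}q_k\le2\sum_{j\le N}\frac1{\psi(j)}\le\frac{2N}{(1-\alpha)\psi(N)}=:A_N .
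\]
The conditional expectation of $e^{W_k}$ is at most $e^{2q_k}$, so $\E\exp\sum_k(W_k-2q_k)\le1$. Consequently $\sum_{k\le N}W_k\ge3A_N$ has probability at most $e^{-A_N}$. There are $O(N^2)$ possible values of $\xi$, and $A_N\gg N^{1-\alpha}$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\end{document}
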